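\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{lemA}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ha}{\mathscr H_a}
\newcommand{\U}{\mathcal U}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[Rigidity of Drury-Arveson-type Hilbert modules]{Rigidity of submodules of Drury-Arveson-type Hilbert modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
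\subjclass[2020]{Primary 47A13, 46E22; Secondary 47A15, 32A40, 32A36}

\begin{document}

\begin{abstract}
Given $a>0$ and a Hilbert space $E$, let $\Ha(E)$ be the Hilbert module of $E$-valued holomorphic functions on the unit ball of $\C^d$ with kernel $(1-\inp{z}{z'})^{-a}I_E$. A submodule is called rigid if every isometric module map from it into any $\Ha(F)$ is given by a constant operator. The main result determines all $a$, $d$ and $E$ for which every submodule of $\Ha(E)$ is rigid. This is always so if $d-a$ is not a nonnegative integer. If $m=d-a$ is a nonnegative integer, it is so precisely when
\[
\dim E<\binom{d-1+m}{d-1}+\binom{d-3+m}{d-1}+\binom{d-5+m}{d-1}+\cdots .
\]
In particular, two unitarily equivalent submodules of the Drury-Arveson module in $d\geq 2$ variables are equal. For $d=2,3,4,5$, rigidity of this module persists up to multiplicity $1,6,23,85$ respectively, and no further. Nothing is assumed about generators, zero sets or boundary regularity. The proof converts a linear dependence among boundary jets into a differential equation, for which we prove unique continuation from the sphere.
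\end{abstract}

\maketitle

\section{A rigidity problem}

For $a>0$, let $\Ha$ be the Hilbert space of holomorphic functions on the unit ball $\B$ of $\C^d$ with reproducing kernel $(1-\inp{z}{z'})^{-a}$. It is a Hilbert module over $\C[z_1,\ldots,z_d]$. The value $a=1$ gives the Drury-Arveson module \cite{Ar}, $a=d$ gives the Hardy module, and $a>d$ gives the weighted Bergman modules. Chavan, Pradhan and Trivedi \cite{CPT} attached a vector-valued version of $\Ha$ to a directed Cartesian product of rooted trees. In \cite{CPT2} they classified these modules for integer $a$, and asked about isomorphisms between their submodules. Each of their modules is itself a submodule of $\Ha(E):=\Ha\otimes E$ for a suitable $E$ (see Subsection 1.2). Thus their questions are instances of the following one.

\begin{problem}\label{prob}
For which $a$, $d$ and $E$ does the isomorphism class of a submodule of $\Ha(E)$ determine the submodule, up to an isometric change of the coefficient space?
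\end{problem}

For the Hardy module there is no such rigidity, because of inner functions (see \cite{Al} for $d\geq2$). On the other hand, Richter \cite{Ri} proved that isomorphic submodules of the Bergman module of the disc are equal, and Putinar \cite{Pu} extended this to several variables. For the Dirichlet space of the disc, a partial result of \cite{Ri} was completed by Guo and Zhao \cite{GZ}. Submodules coming from ideals are treated by algebraic methods in \cite{DPSY} and \cite{CG}. Guo, Hu and Xu \cite{GHX} took up the Drury-Arveson module and obtained rigidity under additional hypotheses on the submodules (see also \cite{DS}). As far as we know, the problem for arbitrary submodules of the Drury-Arveson module has remained open even for $E=\C$.

We answer Problem \ref{prob} for all $a$, $d$ and $E$, in the form made precise in Definition \ref{def}. When $d-a$ is a positive integer, as it is for the Drury-Arveson module with $d\geq2$, the answer depends on the dimension of $E$.

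\subsection{Rigid submodules}

We write $\N$ for the set of nonnegative integers, $\Sp$ for the unit sphere, $\sigma$ for its normalized surface measure, and $\rho(z)=1-|z|^2$. If $h\in\Ha(E)$ has homogeneous expansion $\sum_n h_n$, then by \cite[Proposition 1.4.9]{Ru},
\begin{equation}\label{norm}
\|h\|^2=\sum_{n\in\N}\omega_n\int_\Sp\|h_n\|^2\,d\sigma,\qquad \omega_n:=\frac{(d)_n}{(a)_n}\asymp (n+1)^{d-a},
\end{equation}
where $(x)_n=x(x+1)\cdots(x+n-1)$. If $m=d-a\in\N$, then $\omega_n$ is a polynomial in $n$ of degree $m$.

A \emph{submodule} is a closed subspace invariant under multiplication by polynomials. A \emph{module map} is a bounded linear map commuting with these multiplications, and an \emph{isomorphism} is a unitary module map. For a submodule $M$ of $\Ha(E)$, let $E_M$ be the closed linear span of $\{g(z):g\in M,\ z\in\B\}$.

\begin{definition}\label{def}
A submodule $M$ of $\Ha(E)$ is \emph{rigid} if, for every Hilbert space $F$ and every isometric module map $U:M\to\Ha(F)$, there is an isometry $W:E_M\to F$ such that
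\[
(Ug)(z)=Wg(z),\qquad g\in M,\ z\in\B.
\]
\end{definition}

\subsection{Modules associated with directed trees}

Let $\mathscr T$ be a directed Cartesian product of $d$ locally finite, leafless, rooted trees, of finite joint branching index. The module $\mathscr H_{\mathfrak c_a}(\mathscr T)$ of \cite{CPT,CPT2} consists of functions with values in a finite dimensional space $E=\bigoplus_{\beta\in\N^d}E_\beta$, where $E_\beta$ is the part of $E$ supported on vertices of depth $\beta$. By \cite[Theorem 5.2.6]{CPT}, its kernel is
\[
\sum_{\beta\in\N^d}\sum_{\alpha\in\N^d}\frac{\beta!\,(|\beta|+a)_{|\alpha|}}{(\alpha+\beta)!}\,z^\alpha\,\overline{z'}^{\,\alpha}\,P_{E_\beta}.
\]
In $\Ha$ we have $\|z^\alpha\|^2=\alpha!/(a)_{|\alpha|}$. Hence
\begin{equation}\label{iota}
\iota(z^\alpha x):=\frac{z^{\alpha+\beta}x}{\|z^\beta\|},\qquad x\in E_\beta,
\end{equation}
defines an isometric module map $\iota:\mathscr H_{\mathfrak c_a}(\mathscr T)\to\Ha(E)$.

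\subsection{Statement of the main result}

For $m\in\N$, put
\[
N(d,m):=\sum_{0\leq j\leq m/2}\binom{d-1+m-2j}{d-1}.
\]
This is the number of $\alpha\in\N^d$ with $|\alpha|\leq m$ and $|\alpha|\equiv m \pmod 2$. It is also the number of $\gamma\in\N^d$ with $\gamma_1+\cdots+\gamma_{d-1}+2\gamma_d\leq m$. The first description will give the examples, and the second will give rigidity.

\begin{theorem}\label{main}
Let $a>0$, let $d$ be a positive integer, and let $E$ be a nonzero Hilbert space. The following are equivalent.
\begin{enumerate}
\item[(i)] Every submodule of $\Ha(E)$ is rigid.
\item[(ii)] Every submodule of $\Ha(E)$ generated by one $E$-valued polynomial is rigid.
\item[(iii)] Either $d-a\notin\N$, or $d-a\in\N$ and $\dim E<N(d,d-a)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the Hardy module the threshold is $N(d,0)=1$. For the Drury-Arveson module it is $N(d,d-1)$, which equals $2,7,24,86$ for $d=2,3,4,5$. The first failure for $d=2$ is the isomorphism
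\[
p\cdot(\sqrt2\,z_1,\sqrt2\,z_2)\longmapsto p\cdot(1,\,z_1^2,\,\sqrt2\,z_1z_2,\,z_2^2),\qquad p\in\C[z_1,z_2].
\]
\end{remark}

Three consequences follow at once.

\begin{corollary}\label{scalar}
If $a\neq d$, then isomorphic submodules of $\Ha$ are equal, and each isomorphism is multiplication by a unimodular constant. In particular, this holds for the Drury-Arveson module in $d\geq2$ variables.
\end{corollary}
\begin{proof}
If $m=d-a$ is a positive integer, then $d\geq2$ and $N(d,m)\geq d$. So Theorem \ref{main}(iii) holds for $E=\C$.
\end{proof}

\begin{corollary}
Let $a\neq d$, and let $M_1,M_2$ be nonzero submodules of $\Ha$ with reproducing kernels $k_1,k_2$. If the curvature forms $\partial\bar\partial\log k_j(z,z)$, $j=1,2$, are defined and agree on a nonempty open set, then $M_1=M_2$.
\end{corollary}
\begin{proof}
On a small ball, $k_2(z,z)=|\varphi(z)|^2k_1(z,z)$ for a zero-free holomorphic function $\varphi$. By polarization, $k_2(z,z')=\varphi(z)k_1(z,z')\overline{\varphi(z')}$ there. Identify functions with their restrictions to this ball. Then multiplication by $\varphi$ is an isomorphism of $M_1$ onto $M_2$, and Corollary \ref{scalar} applies.
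\end{proof}

\begin{corollary}
For $j=1,2$, let $M_j$ be any submodule of $\mathscr H_{\mathfrak c_a}(\mathscr T^{(j)})$, and let $E^{(j)}$ and $\iota_j$ be as in Subsection 1.2. Suppose that $E^{(1)}$ satisfies Theorem \ref{main}(iii). Then every isomorphism $U:M_1\to M_2$ satisfies $\iota_2Ug=W\iota_1g$, $g\in M_1$, for a constant partial isometry $W:E^{(1)}\to E^{(2)}$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} to the submodule $\iota_1M_1$ and the map $\iota_2U\iota_1^{-1}$.
\end{proof}

The case $d-a\notin\N$ of Theorem \ref{main} reduces to a moment problem, in the spirit of \cite{Ri} and \cite{Pu}. The examples use only the fact that the coordinate multipliers form an $(m+1)$-isometry when $m=d-a\in\N$ (cf.\ \cite{GR}). The substance of the theorem is rigidity below the threshold when $m$ is a positive integer. In that case an isometric module map produces a Hermitian kernel which vanishes on $\Sp$ to order $m+1$ in a weak sense. For kernels that are analytic across the sphere, lower bounds on the number of squares belong to the circle of ideas of Huang \cite{Hu} and D'Angelo and Lebl \cite{DL}. Our functions need not even be bounded, and we must work at almost every boundary point. The proof is arranged as follows.
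\begin{enumerate}
\item[$\bullet$] Section 2 studies the kernel $K$ attached to a vector $g$ and its image $f=Ug$.
\begin{enumerate}
\item[$\diamond$] The first subsection gives moment identities. They settle the case $d-a\notin\N$, and otherwise give a decay estimate for $K$.
\item[$\diamond$] The second subsection shows that $f$ and $g$ have $N(d,m)$ boundary derivatives almost everywhere, with equal Gram matrices.
\item[$\diamond$] The third subsection shows that if $\dim E<N(d,m)$, then $f$ and $g$ satisfy a common differential equation. After rescaling at a boundary point, it is a small perturbation of $\partial_w^eu=0$, where $w$ is the normal variable and $e\leq m$.
\end{enumerate}
\item[$\bullet$] Section 3 uses this equation to show that $K$ vanishes to infinite order at almost every boundary point, and then that $K=0$.
\end{enumerate}
An estimate of Cauchy--Kovalevskaya type is proved in the appendix.

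\section{A family of Hermitian kernels}

Throughout this section, $g\in\Ha(E)$ and $f\in\Ha(F)$ satisfy
\begin{equation}\label{iso}
\inp{pf}{qf}=\inp{pg}{qg},\qquad p,q\in\C[z_1,\ldots,z_d].
\end{equation}
We may assume that $E$ and $F$ are separable. A \emph{component} of $f$ is a function $\inp{f(\cdot)}{y}$ with $y\in F$, and similarly for $g$. Put
\[
K(z,z'):=\inp{f(z)}{f(z')}-\inp{g(z)}{g(z')},\qquad k(z):=K(z,z).
\]
Our aim is to prove that $K=0$. Recall that a function holomorphic in $(z,\overline{z'})$ vanishes if it vanishes on the diagonal. Note also that $\|f(z)\|+\|g(z)\|\leq C\rho(z)^{-a/2}$. Thus all derivatives of $f$ and $g$ have \emph{moderate growth}, that is, each is bounded by a constant times a power of $1/\rho$.

\subsection{Moment identities}

In terms of homogeneous expansions, set
\[
k_{n,n'}(z):=\inp{f_n(z)}{f_{n'}(z)}-\inp{g_n(z)}{g_{n'}(z)},
\]
with $k_{n,n'}=0$ if an index is negative.

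\begin{lemma}\label{moments}
\begin{enumerate}
\item[(i)] If $d-a\notin\N$, then $K=0$.
\item[(ii)] If $m=d-a\in\N$, then for every $\ell\in\mathbb Z$ and every polynomial $\chi$ of degree at most $m$,
\[
\sum_n\chi(n)\,k_{n+\ell,n}=0,
\]
the series converging absolutely in $L^1(\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $k_{n,n'}=\overline{k_{n',n}}$, it suffices to consider $\ell\geq0$. By \eqref{norm}, $\sum_n\omega_n\|k_{n+\ell,n}\|_{L^1(\sigma)}<\infty$. Let $p$ and $q$ be homogeneous of degrees $i$ and $i+\ell$, and put $c_n=\int_\Sp p\bar q\,k_{n+\ell,n}\,d\sigma$. Apply \eqref{iso} to $z^\alpha p$ and $z^\alpha q$, multiply by $j!/\alpha!$, and sum over $|\alpha|=j$. Since $\sum_{|\alpha|=j}\frac{j!}{\alpha!}|\zeta^\alpha|^2=1$ on $\Sp$, we get
\begin{equation}\label{transl}
\sum_n\omega_{n+\ell+i+j}\,c_n=0,\qquad j\in\N.
\end{equation}
We also note that if $G\in L^1(\sigma)$ satisfies $G(e^{i\theta}\zeta)=e^{i\ell\theta}G(\zeta)$ and $\int_\Sp p\bar q\,G\,d\sigma=0$ for all such $p,q$, then $G=0$. Indeed, circular symmetry then makes the integral vanish for all polynomials $p,q$.

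(i) The first difference in $n$ of $\Gamma(n+d)/\Gamma(n+b)$ is $(d-b)\Gamma(n+d)/\Gamma(n+b+1)$. Choose $b\in a+\N$ with $b>d$. As $d-a\notin\N$, the difference of order $b-a$ of $\omega_n$ is a nonzero constant multiple of $\int_0^1x^{n+d-1}(1-x)^{b-d-1}dx$. By \eqref{transl}, all moments of the integrable function
\[
x^{\ell+i+d-1}(1-x)^{b-d-1}\sum_nc_nx^n,\qquad 0<x<1,
\]
vanish. Hence every $c_n$ is zero. So each $k_{n+\ell,n}$ vanishes on $\Sp$, and by homogeneity everywhere. Thus $k=0$.

(ii) The translates of $\omega_n$ appearing in \eqref{transl} span the polynomials of degree at most $m$. Hence $\sum_n\chi(n)c_n=0$, and we take $G=\sum_n\chi(n)k_{n+\ell,n}$ above.
\end{proof}

\emph{From now until the proof of Theorem \ref{main}, $m=d-a$ is a positive integer.} In particular, $d\geq2$.

\begin{lemma}\label{mean}
We have $\int_\Sp|k(t\zeta)|\,d\sigma(\zeta)\leq C(1-t^2)^{m-1/2}$ for $0<t<1$.
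\end{lemma}
\begin{proof}
The function $\Sigma:=\sum_nn^m(\|f_n\|^2+\|g_n\|^2)$ is integrable on $\Sp$, and $\sum_nn^m|k_{n+\ell,n}|\leq\Sigma$ for $\ell\geq0$. For such $\ell$, the $\ell$th Fourier coefficient of $\theta\mapsto k(te^{i\theta}\zeta)$ is $t^\ell\sum_nt^{2n}k_{n+\ell,n}(\zeta)$. By Taylor's formula,
\[
\Big|t^{2n}-\sum_{j<m}\binom nj(t^2-1)^j\Big|\leq n^m(1-t^2)^m.
\]
By Lemma \ref{moments}(ii), the coefficient is therefore at most $t^\ell(1-t^2)^m\Sigma(\zeta)$ in modulus, for almost every $\zeta$. Since $k$ is real, Parseval's identity gives
\[
\int_0^{2\pi}|k(te^{i\theta}\zeta)|\frac{d\theta}{2\pi}\leq\sqrt2\,(1-t^2)^{m-1/2}\,\Sigma(\zeta).
\]
Now integrate over $\Sp$.
\end{proof}

\subsection{Boundary jets}

Complex tangential derivatives are known to count half as much as normal ones in Hardy-Sobolev spaces \cite{AB}. We prove what we need in this direction.

For $\zeta\in\Sp$ and $r>0$, define
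\[
\Phi_{\zeta,r}(\tau,w):=(1-r^2w)\zeta+r\tau,\qquad \tau\in\zeta^\perp,\ w\in\C,
\]
and let $\U:=\{(\tau,w):2\Re w>|\tau|^2\}$. Then
\begin{equation}\label{rho}
\rho(\Phi_{\zeta,r}(\tau,w))=r^2\big(2\Re w-|\tau|^2-r^2|w|^2\big).
\end{equation}
So each compact subset of $\U$ is mapped into $\B$ for small $r$, and $\rho\asymp r^2$ on its image. The box
\[
B:=\{(\tau,w):|\tau|<1/2,\ |w-1|<1/2\}
\]
has its closure mapped into $\B$ for all $r\leq1/2$.

For $\gamma\in\N^d$, write $\gamma'=(\gamma_1,\ldots,\gamma_{d-1})$ and call $[\gamma]:=|\gamma'|+2\gamma_d$ the \emph{weight} of $\gamma$. The set $\mathcal I:=\{\gamma:[\gamma]\leq m\}$ has $N(d,m)$ elements. For $\eta\in\C^d$, consider the constant coefficient operator
\[
D^\gamma_\eta:=\prod_{j=1}^{d-1}(\eta_d\partial_j-\eta_j\partial_d)^{\gamma_j}\,\partial_d^{\gamma_d},
\]
which is homogeneous of degree $|\gamma'|$ in $\eta$. The vectors $v_j:=\bar\zeta_de_j-\bar\zeta_je_d$, $j<d$, lie in $\zeta^\perp$, and span it if $\zeta_d\neq0$. Write also $e_d=\bar\zeta_d\zeta+v_d$ with $v_d\in\zeta^\perp$. Let $\xi\in\C^{d-1}$ and $\eta=\bar\zeta+r(\xi,0)$. In the coordinates given by $\Phi_{\zeta,r}$, the operator $r^{[\gamma]}D^\gamma_\eta$ becomes
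\begin{equation}\label{scaled}
\prod_{j=1}^{d-1}\big(\partial_{v_j}+\bar\zeta_d\xi_j\partial_w-r\xi_j\partial_{v_d}\big)^{\gamma_j}\,\big(-\bar\zeta_d\partial_w+r\partial_{v_d}\big)^{\gamma_d},
\end{equation}
where $\partial_v$ denotes differentiation in $\tau$ along $v$.

\begin{lemma}\label{jets}
Let $h\in\Ha(F)$ and $\gamma\in\mathcal I$. For almost every $\zeta$, the function $\lambda\mapsto(D^\gamma_{\bar\zeta}h)(\lambda\zeta)$ lies in the $F$-valued Hardy space $H^2$ of the disc, and the limit
\[
J^\gamma h(\zeta):=\lim_{t\uparrow1}(D^\gamma_{\bar\zeta}h)(t\zeta)
\]
exists. Moreover, $J^\gamma h(\zeta)=\sum_n(D^\gamma_{\bar\zeta}h_n)(\zeta)$, the series being orthogonal and convergent in $L^2(\sigma;F)$.
\end{lemma}
\begin{proof}
Take $r^2=1/(4n+4)$. By \eqref{scaled} with $\xi=0$ and Cauchy's estimate,
\[
\big\|(D^\gamma_{\bar\zeta}h_n)((1-r^2)\zeta)\big\|^2\leq Cr^{-2[\gamma]}\int_B\|h_n\circ\Phi_{\zeta,r}\|^2.
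\]
After integration in $\zeta$, the last integral becomes the integral of $\|h_n\|^2$ against a unitarily invariant measure on $\B$ of fixed mass. Since $(1-r^2)^n\geq1/2$, homogeneity gives
\[
\int_\Sp\|(D^\gamma_{\bar\zeta}h_n)(\zeta)\|^2d\sigma(\zeta)\leq C(n+1)^m\int_\Sp\|h_n\|^2d\sigma.
\]
By \eqref{norm}, the right side is summable in $n$. The vectors $(D^\gamma_{\bar\zeta}h_n)(\zeta)$ are the Taylor coefficients of the slice function, and they transform by distinct characters under $\zeta\mapsto e^{i\theta}\zeta$. The assertions now follow from Fatou's theorem on almost every slice.
\end{proof}

\begin{lemma}\label{gram}
For $\gamma,\delta\in\mathcal I$, we have $\inp{J^\gamma f}{J^\delta f}=\inp{J^\gamma g}{J^\delta g}$ almost everywhere on $\Sp$.
\end{lemma}
\begin{proof}
For $u$ smooth near $\Sp$, let $\mathcal Lu(\zeta):=\big(D^\gamma_{\bar\zeta}\,\overline{D^\delta_{\bar\zeta}}\,u\big)(\zeta)$, the coefficients being frozen at $\zeta$. In the coordinates given by $\Phi_{\zeta,1}$, assign weight $1$ to $\tau,\bar\tau$ and weight $2$ to $w,\bar w$. Then $\mathcal Lu(\zeta)$ depends only on the Taylor coefficients of $u$ of weight at most $2m$. By \eqref{rho}, it follows that $\mathcal L$ annihilates every smooth multiple of $\rho^{m+1}$.

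In polar coordinates $z=t\zeta$, write $\mathcal Lu=\sum_j\mathcal T_j(\partial_t^ju|_{t=1})$, where the $\mathcal T_j$ are differential operators on $\Sp$ with smooth coefficients. Testing on $(t-1)^j\phi(\zeta)$ shows that $\mathcal T_j=0$ for $j>m$. On $\Sp$ we have $\partial_t^jk_{n+\ell,n}=\chi_j(n)k_{n+\ell,n}$, where $\chi_j$ is a polynomial of degree $j$ depending on $\ell$. By Lemma \ref{moments}(ii),
\[
\sum_n\mathcal Lk_{n+\ell,n}=\sum_{j\leq m}\mathcal T_j\Big(\sum_n\chi_j(n)k_{n+\ell,n}\Big)=0
\]
as distributions on $\Sp$. By Lemma \ref{jets}, the series on the left converge in $L^1(\sigma)$. As $\ell$ runs through $\mathbb Z$, they are the Fourier components, for the action of the circle, of $\inp{J^\gamma f}{J^\delta f}-\inp{J^\gamma g}{J^\delta g}$. So this function vanishes.
\end{proof}

\begin{lemma}\label{local}
For almost every $\zeta\in\Sp$, the following hold as $r\to0$, for every compact $X\subset\U$.
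\begin{enumerate}
\item[(i)] $\int_X|k\circ\Phi_{\zeta,r}|=o(r^{2m-5/4})$.
\item[(ii)] If $[\gamma]>m$, then $(D^\gamma_{\bar\zeta}g)\circ\Phi_{\zeta,r}=o(r^{m-[\gamma]})$ uniformly on $X$.
\item[(iii)] If $[\gamma]\leq m$, then $(D^\gamma_{\bar\zeta}g)\circ\Phi_{\zeta,r}\to J^\gamma g(\zeta)$ uniformly on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Psi\geq0$ satisfy $\int_\B\Psi\rho^{-1}<\infty$. For $L>0$, we have $\sigma\{\zeta:|1-\inp z\zeta|<L\rho(z)\}\leq C_L\rho(z)^d$ by \cite[Proposition 5.1.4]{Ru}. So by Fubini's theorem, for almost every $\zeta$ the function $\Psi\rho^{-d-1}$ is integrable on each region $\{z:|1-\inp z\zeta|<L\rho(z)\}$. The sets $\Phi_{\zeta,r}(X)$ lie in one such region and shrink to $\zeta$, and the Jacobian of $\Phi_{\zeta,r}$ is $r^{2d+2}$. Therefore
\begin{equation}\label{area}
\int_X\Psi\circ\Phi_{\zeta,r}\longrightarrow0.
\end{equation}

(i) By Lemma \ref{mean}, we may take $\Psi=|k|\rho^{-m+5/8}$.

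(ii) Let $R=\sum_jz_j\partial_j$. By \eqref{norm}, we may take $\Psi=\rho^m\|R^mg\|^2$. Then \eqref{area}, \eqref{scaled} and Cauchy's estimates give
\begin{equation}\label{Rm}
(D^\gamma_{\bar\zeta}R^mg)\circ\Phi_{\zeta,r}=o(r^{-m-[\gamma]})
\end{equation}
locally uniformly on $\U$, for all $\gamma$. For $\gamma\neq0$, the homogeneous expansion shows that
\[
(D^\gamma_{\bar\zeta}g)(z)=\frac1{(m-1)!}\int_0^1\Big(\log\frac1t\Big)^{m-1}t^{|\gamma|-1}(D^\gamma_{\bar\zeta}R^mg)(tz)\,dt.
\]
Let $z\in\Phi_{\zeta,r}(X)$. The range $t\leq1/2$ contributes $O(1)$. If $t=1-y\geq1/2$, then $tz\in\Phi_{\zeta,s}(X')$, where $s^2=r^2+y$ and $X'\subset\U$ is a compact set depending only on $X$. By \eqref{Rm}, the remaining contribution is at most
\[
\int_0^{1/2}y^{m-1}\,\epsilon(r^2+y)\,(r^2+y)^{-(m+[\gamma])/2}\,dy,
\]
where $\epsilon$ is a bounded function tending to $0$ at $0$. Substitute $y=r^2x$. Since $[\gamma]>m$, dominated convergence shows that this is $o(r^{m-[\gamma]})$.

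(iii) We may assume that $\zeta_d\neq0$, and we use downward induction on $[\gamma]$. Each first derivative of $(D^\gamma_{\bar\zeta}g)\circ\Phi_{\zeta,r}$ is a linear combination, with bounded coefficients, of functions $r^i(D^\delta_{\bar\zeta}g)\circ\Phi_{\zeta,r}$ with $[\delta]=[\gamma]+i$ and $i\in\{1,2\}$. By (ii) and the induction hypothesis, these tend to $0$ locally uniformly. At the point $(0,1)$ of the convex set $\U$, the function itself tends to $J^\gamma g(\zeta)$. This proves (iii).
\end{proof}

\subsection{A differential equation}

The bound on the multiplicity enters here. Below, $\partial^\beta$ denotes holomorphic derivatives in $(\tau,w)$, taken with respect to an orthonormal basis of $\zeta^\perp$.

\begin{proposition}\label{pde}
Suppose that $g\neq0$ and $\dim E<N(d,m)$. Then there is an integer $e$, $1\leq e\leq m$, such that the following holds for almost every $\zeta\in\Sp$. For every component $u$ of $f$ or of $g$, the function $u_r=u\circ\Phi_{\zeta,r}$ satisfies
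\begin{equation}\label{eq}
\partial_w^eu_r=\sum_{|\beta|\leq m}b_{\beta,r}\,\partial^\beta u_r,
\end{equation}
with coefficients independent of $u$. As $r\to0$, locally uniformly on $\U$,
\begin{equation}\label{coef}
b_{\beta,r}=o(1)\ \text{ for all }\beta,\qquad b_{\beta,r}=O(r)\ \text{ for }|\beta|>e.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: an operator annihilating $g$.} Order $\mathcal I$ by increasing weight, break ties by increasing $|\gamma|$, and break the remaining ties arbitrarily. Denote this order by $\prec$. Fix an orthonormal basis of $E$, and view the vectors $(D^\gamma_\eta g)(z)$, $\gamma\in\mathcal I$, as the columns of a matrix depending on $(z,\eta)\in\B\times\C^d$. There are more columns than rows. Let $\mu$ be the first index such that the columns with $\gamma\preceq\mu$ are linearly dependent for every $(z,\eta)$. Since $g\neq0$, we have $\mu\neq0$. Put $e=|\mu|$.

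Some maximal minor of the columns with $\gamma\prec\mu$ is not identically zero. Border it by the column $\mu$ and by the row $(D^\gamma_\eta u)_{\gamma\preceq\mu}$, where $u$ is any holomorphic function. The resulting determinant has the form
\[
Pu(z,\eta)=\sum_{\gamma\preceq\mu}\Delta_\gamma(z,\eta)\,(D^\gamma_\eta u)(z),\qquad \Delta_\mu\not\equiv0.
\]
By the choice of $\mu$, it vanishes identically when $u$ is a component of $g$. Each $\Delta_\gamma$ is a polynomial in the entries of our matrix. Let $\Delta^*_\gamma(\zeta)$ be the same polynomial in the entries of the vectors $J^\delta g(\zeta)$.

\emph{Step 2: it also annihilates $f$.} Let $G$ be either $\Delta_\mu$ or $Pu$, where $u$ is a component of $f$. Then $G(z,\eta)$ is holomorphic, and homogeneous in $\eta$. By Lemma \ref{jets}, for almost every $\zeta$ the function $\lambda\mapsto G(\lambda\zeta,\bar\zeta)$ lies in $H^p$ for some $p>0$.

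Suppose that $\lim_{t\uparrow1}G(t\zeta,\bar\zeta)=0$ on a set of positive measure. By homogeneity in $\eta$, Fubini's theorem and the uniqueness theorem for $H^p$, the slice function vanishes identically for $\zeta$ in a set of positive measure. By real analyticity it does so for all $\zeta\in\Sp$. Hence $G(z,\bar z)=0$ on $\B$, and so $G\equiv0$.

Taking $G=\Delta_\mu$, we see that $\Delta_\mu^*\neq0$ almost everywhere. Next, $\sum_\gamma\Delta^*_\gamma J^\gamma g=0$ almost everywhere, so $\sum_\gamma\Delta^*_\gamma J^\gamma f=0$ almost everywhere by Lemma \ref{gram}. Hence $Pu\equiv0$ for every component $u$ of $f$.

\emph{Step 3: rescaling.} Fix $\zeta$ as in Lemma \ref{local}, with $\zeta_d\neq0$ and $\Delta_\mu^*(\zeta)\neq0$. Let $\eta=\bar\zeta+r(\xi,0)$, where $\xi$ runs through the torus $\mathbb T^{d-1}$. The difference $D^\gamma_\eta-D^\gamma_{\bar\zeta}$ is a linear combination, with bounded coefficients, of operators $r^iD^\delta_{\bar\zeta}$ with $i\geq1$ and $[\delta]=[\gamma]+i$. So Lemma \ref{local}(ii) and (iii) give
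\[
\Delta_\gamma(\Phi_{\zeta,r}(\cdot),\eta)\longrightarrow\Delta^*_\gamma(\zeta),
\]
locally uniformly on $\U$ and uniformly in $\xi$.

Now write the equation $r^{[\mu]}Pu=0$ in the coordinates $(\tau,w)$ by means of \eqref{scaled}. The terms with $[\gamma]<[\mu]$ have order at most $m$ and coefficients $O(r)$. The terms with $[\gamma]=[\mu]$ have order $|\gamma|\leq e$, and the coefficients of their sum converge to those of
\[
\sum_{\gamma\preceq\mu,\ [\gamma]=[\mu]}\Delta^*_\gamma(\zeta)\prod_{j<d}(\partial_{v_j}+\bar\zeta_d\xi_j\partial_w)^{\gamma_j}(-\bar\zeta_d\partial_w)^{\gamma_d}.
\]
In this sum $|\gamma'|\leq|\mu'|$, because $2|\gamma|=[\gamma]+|\gamma'|$. Hence only $\gamma=\mu$ contributes to the coefficient of $\xi^{\mu'}$, and this coefficient is $\pm\Delta_\mu^*(\zeta)\bar\zeta_d^{\,e}\,\partial_w^e$. Multiply the equation by $\bar\xi^{\mu'}$, average over $\mathbb T^{d-1}$, and divide by the nonzero constant just found. This yields \eqref{eq} and \eqref{coef}.
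\end{proof}

\section{Proof of the main result}

Until the proof of Theorem \ref{main}, we keep the assumptions of Proposition \ref{pde}. Call $\zeta\in\Sp$ \emph{regular} if the conclusions of Lemma \ref{local} and Proposition \ref{pde} hold at $\zeta$. Almost every point is regular. We measure the size of $K$ near $\zeta$ by the continuous function
\[
\kappa(\zeta,r):=\sup\{|K(z,z')|:z,z'\in\Phi_{\zeta,r}(B)\},\qquad \zeta\in\Sp,\ 0<r\leq1/2.
\]
Let $\U_0:=\{(\tau,w)\in\U:|\tau|<1/2\}$ and $\delta_\theta(\tau,w):=(\theta\tau,\theta^2w)$. Thus $\Phi_{\zeta,\theta r}=\Phi_{\zeta,r}\circ\delta_\theta$ for $\theta>0$, and $\delta_\theta B$ is relatively compact in $\U_0$ for $0<\theta<1$. For a kernel $H$, write $\|H\|_\theta$ for the supremum of $|H|$ on $\delta_\theta B\times\delta_\theta B$.

\begin{lemma}\label{compact}
Let $\zeta$ be regular and let $r_n\to0$. Suppose that $c_n>0$ and $\kappa(\zeta,r_n)+r_n^A\leq Cc_n$ for some constants $A,C>0$. Then the kernels
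\[
K_n(x,x'):=c_n^{-1}K(\Phi_{\zeta,r_n}(x),\Phi_{\zeta,r_n}(x'))
\]
are locally bounded on $\U_0\times\U_0$ for large $n$, and a subsequence converges locally uniformly there. Its limit $K_\infty$ is a polynomial of degree less than $m$ in each of $w$ and $\overline{w'}$, with coefficients holomorphic in $(\tau,\overline{\tau'})$ for $|\tau|,|\tau'|<1/2$. Along the subsequence,
\[
\|K_\infty\|_1\leq\liminf\frac{\kappa(\zeta,r_n)}{c_n},\qquad \|K_\infty\|_\theta=\lim\frac{\kappa(\zeta,\theta r_n)}{c_n}\quad(0<\theta<1).
\]
\end{lemma}
\begin{proof}
The function $K(\cdot,z')$ is a component of $f$ minus a component of $g$, so it satisfies \eqref{eq}. The kernels $K_n$ are bounded on $B\times B$, and are $O(r_n^{-2a-A})$ on compact subsets of $\U\times\U$. Apply Lemma A of the appendix to $K_n(\cdot,x'_n)$, with arbitrary $x'_n\in B$. It shows that $K_n$ is bounded on $X\times B$ for each compact $X\subset\U_0$. By Hermitian symmetry, $K_n$ is bounded on $B\times X$. A second application gives boundedness on $X\times X$. Now use Montel's theorem. By \eqref{eq} and \eqref{coef}, $\partial_w^eK_\infty=0$, and the same holds in $\overline{w'}$ by symmetry. The last assertions are immediate.
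\end{proof}

Choose $C_m\geq1$ such that
\[
\sup_{|w|,|w'|<3/2}|Q|\leq C_m\sup_{|w-1|,|w'-1|<1/2}|Q|
\]
for all polynomials $Q$ of degree less than $m$ in each of $w$ and $\overline{w'}$. Put
\[
\Lambda:=300\,C_m^2,\qquad \nu:=2m-\tfrac32.
\]
The next lemma upgrades the averaged decay of Lemma \ref{local}(i) to decay from each scale to the next. Its first step is modelled on the three-annulus inequalities of Simon \cite{Si}.

\begin{lemma}\label{mono}
Let $\zeta$ be regular and let $A\geq2m$. Then, for all sufficiently small $r$,
\begin{equation}\label{decay}
\kappa(\zeta,r/\Lambda)+(r/\Lambda)^A\leq\Lambda^{-\nu}\big(\kappa(\zeta,r)+r^A\big).
\end{equation}
\end{lemma}
\begin{proof}
Put $\phi(r)=r^{-\nu}(\kappa(\zeta,r)+r^A)$. We first show that, for all small $r$,
\begin{equation}\label{three}
\phi(r/\Lambda)\leq\tfrac12\max\{\phi(r),\phi(r/\Lambda^2)\}.
\end{equation}
Suppose that this fails along a sequence $r_n\to0$, and let $c_n=\kappa(\zeta,r_n/\Lambda)+(r_n/\Lambda)^A$. Then
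\[
\kappa(\zeta,r_n)+r_n^A\leq2\Lambda^\nu c_n,\qquad \kappa(\zeta,r_n/\Lambda^2)\leq2\Lambda^{-\nu}c_n.
\]
In particular, $(r_n/\Lambda)^A\leq2\Lambda^{\nu-A}c_n\leq c_n/2$. Lemma \ref{compact} gives a limit with
\[
\|K_\infty\|_1\leq2\Lambda^\nu,\qquad \|K_\infty\|_{1/\Lambda}\geq\tfrac12,\qquad \|K_\infty\|_{1/\Lambda^2}\leq2\Lambda^{-\nu}.
\]
The set $\widehat B=\{|\tau|<1/2,\ |w|<3/2\}$ contains $B$ and is invariant under $\delta_\theta$ for complex $\theta$ with $0<|\theta|\leq1$. On $\widehat B\times\widehat B$, expand
\[
K_\infty(\delta_\theta x,\delta_{\bar\theta}x')=\sum_{j\in\N}\theta^jH_j(x,x'),
\]
and let $h_j$ be the supremum of $|H_j|$ there. Cauchy's estimate and the choice of $C_m$ give $\theta^jh_j\leq C_m\|K_\infty\|_\theta$ for $0<\theta\leq1$. Taking $\theta=1$ and $\theta=\Lambda^{-2}$, we find $\Lambda^{-j}h_j\leq2C_m\Lambda^{-|j-\nu|}$. Since $\nu$ is at distance $1/2$ from the integers,
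\[
\|K_\infty\|_{1/\Lambda}\leq\sum_j\Lambda^{-j}h_j\leq8C_m\Lambda^{-1/2}<\tfrac12.
\]
This contradiction proves \eqref{three}.

Now suppose that $\phi(r/\Lambda)>\phi(r)$ for some $r$ so small that \eqref{three} holds at $r$ and below. Put $r_n=r\Lambda^{-n}$. By \eqref{three} and induction, $\phi(r_n)$ is increasing. Let $c_n=\kappa(\zeta,r_{n+1})+r_{n+1}^A$. Then $\kappa(\zeta,r_n)+r_n^A\leq\Lambda^\nu c_n$, and $c_n\geq c\,r_n^\nu$ for some $c>0$. As $A>\nu$, Lemma \ref{compact} gives a limit with $\|K_\infty\|_{1/\Lambda}=1$. However, $\nu<2m-5/4$, so Lemma \ref{local}(i) shows that $K_\infty$ vanishes on the diagonal. This is impossible, and \eqref{decay} follows.
\end{proof}

We now compare nearby boundary points.

\begin{proposition}\label{flat}
For almost every $\zeta\in\Sp$, we have $\kappa(\zeta,r)=O(r^A)$ as $r\to0$, for every $A>0$.
\end{proposition}
\begin{proof}
Suppose not. By Lemma \ref{mono}, there are an integer $A\geq2m$, a number $r_0>0$ and a set $Z$ of regular points with $\sigma(Z)>0$ such that, for each $\zeta\in Z$, inequality \eqref{decay} holds for all $r\leq r_0$ and $\limsup_{r\to0}r^{-A}\kappa(\zeta,r)=\infty$. Let $\zeta_0\in Z$ be a point of density of $Z$ with respect to the nonisotropic balls $\{\zeta:|1-\inp\zeta{\zeta_0}|<\delta\}$ (see \cite[Theorem 5.3.1]{Ru}).

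Choose $s_n\to0$ such that $r^{-A}\kappa(\zeta_0,r)$ attains its maximum over $[s_n,r_0]$ at $s_n$, and this maximum is at least $1$. Put $r_n=\Lambda s_n$ and $c_n=\kappa(\zeta_0,s_n)$. Then $c_n\geq s_n^A$ and $\kappa(\zeta_0,r_n)\leq\Lambda^Ac_n$ for large $n$. After passing to a subsequence, Lemma \ref{compact} at $\zeta_0$ gives a limit $K_\infty$ with $\|K_\infty\|_{1/\Lambda}=1$. So the real analytic function $k_\infty(x):=K_\infty(x,x)$, defined for $|\tau|<1/2$ and $w\in\C$, is not identically zero.

Fix a point $(\tau_*,w_*)$ of the hypersurface
\[
Y:=\{(\tau,w):2\Re w=|\tau|^2,\ |\tau|<1/4\}.
\]
For each neighbourhood $O$ of this point, $\Sp\cap\Phi_{\zeta_0,r_n}(O)$ has measure at least a constant times $r_n^{2d}$ for large $n$. If $O$ is bounded, this set lies in a nonisotropic ball about $\zeta_0$ of comparable measure. By density, there are $\zeta_n\in Z$ with
\[
(\tau_n,w_n):=\Phi_{\zeta_0,r_n}^{-1}(\zeta_n)\longrightarrow(\tau_*,w_*).
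\]
For $(\tau,w)\in\zeta_n^\perp\times\C$ in a bounded set, direct computation gives
\begin{equation}\label{heis}
\Phi_{\zeta_0,r_n}^{-1}\Phi_{\zeta_n,r_n}(\tau,w)=\big(\tau+\tau_n,\ w+w_n+\inp\tau{\tau_n}\big)+O(r_n).
\end{equation}
This map preserves the quantity $2\Re w-|\tau|^2$ up to $o(1)$. Hence, for large $n$, it sends $\delta_{1/\Lambda}B$ into a fixed compact subset of $\U_0$. The local boundedness in Lemma \ref{compact} now gives $\kappa(\zeta_n,s_n)+s_n^A\leq Cc_n$. Iterating \eqref{decay} at $\zeta_n$, we obtain
\[
\kappa(\zeta_n,s_n\Lambda^{-j})\leq C\Lambda^{-j\nu}c_n,\qquad j\in\N.
\]
Put $y_j=\Lambda^{-2j-2}$. The left side dominates $|k(\Phi_{\zeta_n,r_n}(0,y_j))|$. Letting $n\to\infty$ and using \eqref{heis}, we get
\[
|k_\infty(\tau_*,w_*+y_j)|\leq C'y_j^{\nu/2}=C'y_j^{m-3/4},\qquad j\in\N.
\]
Therefore the polynomial $y\mapsto k_\infty(\tau_*,w_*+y)$, $y\in\mathbb R$, vanishes to order at least $m$ at $0$.

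This holds at every point of $Y$, and the direction $\Re w$ is transversal to $Y$. Hence all derivatives of $k_\infty$ of order less than $m$ vanish on $Y$. Let $i$ be the largest integer with $\partial_w^ik_\infty\not\equiv0$. By Lemma \ref{compact}, $i<m$. For fixed $\tau$ with $|\tau|<1/4$, the function $\partial_w^ik_\infty$ is a polynomial in $\bar w$ alone, and it vanishes on the line $2\Re w=|\tau|^2$. So it is zero. By real analyticity $\partial_w^ik_\infty\equiv0$, which is a contradiction.
\end{proof}

\begin{proposition}\label{zero}
Under the assumptions of Proposition \ref{pde}, $K=0$.
\end{proposition}
\begin{proof}
Call a function $v$ on $\B$ \emph{flat} if, for almost every $\zeta$, we have $v(t\zeta)=O((1-t)^A)$ as $t\uparrow1$ for every $A$. By Proposition \ref{flat} and Cauchy's estimates, all the functions $\partial^\alpha\bar\partial^\beta k$ are flat; here the derivatives are in the original variable $z$. Sums of flat functions, and their products with functions of moderate growth, are flat.

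A flat holomorphic function $v$ of moderate growth is zero. Indeed, the quotient $\log|v(t\zeta)|/\log\frac1{1-t}$ is bounded above for $t\geq1/2$, and tends to $-\infty$ almost everywhere. By Fatou's lemma, $\int_\Sp\log|v(t\zeta)|\,d\sigma\to-\infty$. If $v\neq0$, this contradicts subharmonicity.

Let $v_1,\ldots,v_q$ be a basis of the space $V$ of components of $g$. Choose multi-indices $\beta_1,\ldots,\beta_q$ such that $\Omega:=\det(\partial^{\beta_i}v_j)$ satisfies $\Omega(0)\neq0$. For any multi-index $\beta$, the differential operator
\[
P_\beta u:=\det\begin{pmatrix}(\partial^{\beta_i}v_j)_{i,j}&(\partial^{\beta_i}u)_i\\ (\partial^\beta v_j)_j&\partial^\beta u\end{pmatrix}
\]
annihilates $V$ and has holomorphic coefficients of moderate growth. So $\|P_\beta f\|^2=\|P_\beta f\|^2-\|P_\beta g\|^2$ is a combination of derivatives of $k$ with coefficients of moderate growth. It is therefore flat, and $P_\beta f=0$.

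Let $u$ be a component of $f$, and choose $v\in V$ with $\partial^{\beta_i}(u-v)(0)=0$ for all $i$. Then
\[
0=P_\beta(u-v)(0)=\Omega(0)\,\partial^\beta(u-v)(0)
\]
for every $\beta$. So $u=v\in V$. It follows that $K$ is a Hermitian form in $v_1,\ldots,v_q$. If $K\neq0$, we may write $k=\sum_{j=1}^l\pm|u_j|^2$ with $l\geq1$ and linearly independent $u_j\in V$. Choose $\alpha_1,\ldots,\alpha_l$ with $\Omega':=\det(\partial^{\alpha_i}u_j)\not\equiv0$. Then
\[
|\Omega'|^2=\pm\det\big(\partial^{\alpha_i}\bar\partial^{\alpha_j}k\big)_{i,j}
\]
is flat. Thus $\Omega'=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(iii) $\Rightarrow$ (i). Let $M$ be a submodule of $\Ha(E)$, and let $U:M\to\Ha(F)$ be an isometric module map. For nonzero $g\in M$, the pair $g$, $f=Ug$ satisfies \eqref{iso}. If $d-a\notin\N$, then $K=0$ by Lemma \ref{moments}(i). Otherwise $m=d-a$ is positive, because $E\neq\{0\}$ and $N(d,0)=1$, and then $K=0$ by Proposition \ref{zero}. Polarizing in $g$, we obtain
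\[
\inp{(Ug)(z)}{(Uh)(z')}=\inp{g(z)}{h(z')},\qquad g,h\in M,\ z,z'\in\B.
\]
Hence $g(z)\mapsto(Ug)(z)$ extends to an isometry $W:E_M\to F$.

(i) $\Rightarrow$ (ii) is trivial.

(ii) $\Rightarrow$ (iii). Suppose that $m=d-a\in\N$ and $\dim E\geq N(d,m)$. For $|\alpha|\leq m+1$, put
\[
c_\alpha:=\Big(\binom{m+1}{|\alpha|}\frac{|\alpha|!}{\alpha!}\Big)^{1/2}.
\]
Let $g$ be the vector with entries $c_\alpha z^\alpha$ for $|\alpha|\equiv m\pmod2$, and let $f$ be the vector with the remaining entries $c_\alpha z^\alpha$. Since $g$ has $N(d,m)$ entries, we may regard it as an element of $\Ha(E)$. By \eqref{norm}, for every polynomial $p=\sum_np_n$,
\[
\|pg\|^2-\|pf\|^2=(-1)^m\sum_n\Big(\sum_{j=0}^{m+1}(-1)^j\binom{m+1}j\omega_{n+j}\Big)\int_\Sp|p_n|^2d\sigma.
\]
The inner sum vanishes because $\omega_n$ is a polynomial of degree $m$. So $pg\mapsto pf$ extends to an isometric module map on the submodule generated by $g$. Exactly one of $g(0)$ and $f(0)$ is zero, so this submodule is not rigid.
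\end{proof}

We end with a question which the theorem leaves open. Definition \ref{def} allows any target space $F$, and in the example above $\dim F=N(d,m+1)$. If both submodules are required to lie in $\Ha(\C^s)$, then all isomorphisms are constant for $s<N(d,m)$, and some are not for $s\geq N(d,m+1)$. When $m=0$, inner functions give nonconstant isomorphisms already for $s=N(d,0)=1$.

\begin{problem}
Let $m=d-a$ be a positive integer and let $N(d,m)\leq s<N(d,m+1)$. Is every isomorphism between two submodules of $\Ha(\C^s)$ given by a constant matrix? The first case is the two-variable Drury-Arveson module with $s=2$.
\end{problem}

\appendix
\section{Bounded near a point is bounded along a line}

The following estimate uses the weighted supremum norms of Nagumo \cite{Na}. Equation \eqref{eq} may contain derivatives of order greater than $e$. We control them by playing their $O(r)$ coefficients against a polynomial a priori bound.

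\begin{lemA}
Let $1\leq e\leq m$, $A\geq1$ and $r_n\to0$. Suppose that, on each compact subset of $\U$ and for large $n$, the function $u_n$ is holomorphic, is $O(r_n^{-A})$, and satisfies \eqref{eq} with $r=r_n$ and coefficients as in \eqref{coef}. If $(u_n)$ is uniformly bounded near a point $(\tau_0,w_0)\in\U$, then it is uniformly bounded near every point $(\tau_0,w_1)\in\U$.
\end{lemA}
\begin{proof}
Join $w_0$ to $w_1$ by a finite chain of discs. We may then assume that $|w_1-w_0|<R$, where the closed disc $|w-w_0|\leq R$ lies in the half-plane $2\Re w>|\tau_0|^2$. For $\delta>0$, put
\[
D(\tau,w):=1-\frac{|\tau-\tau_0|}{\delta}-\frac{|w-w_0|}{R},\qquad O:=\{D>0\}.
\]
Take $\delta$ so small that $\overline O\subset\U$, and that the functions $\partial_w^ju_n(\tau,w_0)$, $j<e$, are uniformly bounded for $|\tau-\tau_0|\leq\delta$. Let $p=2mA$ and
\[
M_n:=\sup_OD^p|u_n|<\infty.
\]
Since $(\tau_0,w_1)\in O$, it suffices to show that $(M_n)$ is bounded. Below, constants are independent of $n$.

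At points of $O$ where $D<r_n^{1/(2m)}$, the a priori bound gives $D^p|u_n|\leq C$.

To treat the other points, note that Cauchy's estimates on polydiscs of radius comparable to $D$ give $|\partial^\beta u_n|\leq CM_nD^{-p-|\beta|}$ on $O$, for $|\beta|\leq m$. Where $D\geq r_n^{1/(2m)}$, we have $r_nD^{-m}\leq r_n^{1/2}$. So \eqref{eq} and \eqref{coef} give, at such points,
\[
|\partial_w^eu_n|\leq\epsilon_nM_nD^{-p-e},\qquad\text{with }\epsilon_n\to0.
\]
Let $(\tau,w)$ be such a point and put $D_0=D(\tau,w)$. Along the segment from $(\tau,w_0)$ to $(\tau,w)$, the function $D$ decreases linearly to $D_0$, with slope $1/R$. Taylor's formula with integral remainder therefore gives
\[
|u_n(\tau,w)|\leq C+C\epsilon_nM_n\int_{D_0}^\infty(x-D_0)^{e-1}x^{-p-e}\,dx\leq C+C'\epsilon_nM_nD_0^{-p}.
\]
Altogether $M_n\leq C+C'\epsilon_nM_n$, and so $(M_n)$ is bounded.
\end{proof}

\end{document}
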